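\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_{h}}
\newcommand{\Oh}{\mathcal{O}}
\newenvironment{pf}{\medskip\noindent{\it Proof:}\;}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\bf\Large Semi-Classical Fourier Integral Distributions\\[2mm] by Division}
\end{center}

\noindent
Claude. Autonomous unpublished manuscript

\begin{abstract}
We give a short proof of Alexandrova's theorem that the semi-classical distributions
with iterated regularity along a Lagrangian submanifold are, microlocally, the
oscillatory integrals with any phase function parametrizing it.
The amplitude is obtained in closed form from a quotient of two Fourier transforms,
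without stationary phase expansions or successive approximations.
\end{abstract}

\section{Introduction}
This article contains a new proof of the characterization of semi-classical Fourier
integral distributions in \cite[Theorem 1]{A}.
The main point of that theorem is to write a given distribution $u$ as an oscillatory
integral with a prescribed phase.
The usual proof expands the Fourier transform of such an integral by stationary phase
and solves for the amplitude one order at a time.
We take instead a single oscillatory integral $u_0$ with the prescribed phase and divide
the Fourier transform of $u$ by that of $u_0$.
The oscillations cancel, so the quotient $q$ is a symbol and $u=q(hD)u_0$ microlocally.
This suffices, because $q(hD)$ changes only the amplitude of $u_0$.

Section \ref{sprelim} fixes the notation and lists the standard facts which are taken
for granted.
Sections \ref{sphase} and \ref{sosc} contain elementary lemmas on phase functions and
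oscillatory integrals.
The theorem is proved, and the proof compared with earlier ones, in Section \ref{smain}.
As a supplement, Section \ref{segorov} recovers the generalization of Egorov's Theorem
given in \cite{A}.

\section{Preliminaries}\label{sprelim}
Let $S^{k}_{d}(1)$ be the class of smooth functions $a(y;h)$ on $\R^d\times(0,h_0]$
with $|\partial_y^\alpha a|\leq C_\alpha h^{-k}$ for all $\alpha$.
We abbreviate $S^0_d(1)$ to $S$, and write $S_c(V)$ for the elements of $S$ supported in
an $h$-independent compact subset of the open set $V$.
Only small $h$ matters, since a symbol can be cut off in $h$.
A family of functions is {\it negligible} if each of its Schwartz seminorms is
$\Oh(h^\infty)$, and $f\simeq g$ means that $f-g$ is negligible.

We use the unitary Fourier transform and the left quantization,
\begin{gather*}
\F u(\xi)=(2\pi h)^{-\frac n2}\int e^{-\frac ih x\cdot\xi}u(x)\,dx,\\
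Op_h(p)u(x)=(2\pi h)^{-\frac n2}\int e^{\frac ih x\cdot\xi}p(x,\xi)\F u(\xi)\,d\xi .
\end{gather*}
An operator is negligible if its symbol is.
Let $\Psi_c$ consist of the operators $A$ which, up to a negligible one, are of the form
$Op_h(p)$ with $p\in S_c(\R^{2n})$, $p\sim p_0+hp_1+\cdots$, and put $\sigma_0(A)=p_0$.

Besides Fourier inversion, Plancherel's theorem and the Sobolev embedding, we need the
following facts.
The first two are in \cite[Chapter 7]{DS} and the third is \cite[Theorem 7.7.1]{H}.
\begin{enumerate}[(F1)]
\item The symbol of $Op_h(p)Op_h(q)$ has the expansion
$\sum_\alpha\frac{(-ih)^{|\alpha|}}{\alpha!}\partial_\xi^\alpha p\,\partial_x^\alpha q$.
It holds in the Schwartz topology if one symbol is in $S_c(\R^{2n})$ and the other in
$\langle x\rangle^{k}S$.
Thus, if one factor in a product has a compactly supported symbol, changing the other
symbols away from that support has a negligible effect.
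\item For symbols in $S_c(U)$, the left quantization and the Weyl quantization $Op_h^w$
give the same class of operators modulo negligible ones.
They also give the same class $\Psi_c$ and the same principal symbols.
\item If $a$ and the real function $f$ stay in bounded subsets of $C^\infty$, $\supp a$
stays in a fixed compact set, and $|\nabla f|\geq c>0$ on $\supp a$, then
$|\int e^{i\tau f}a\,dy|\leq C_N\langle\tau\rangle^{-N}$ for every $N$.
\end{enumerate}

The class $\mathcal{D}'_h(\R^n)$ consists of the families of distributions $u$, smooth in
$h$, such that for each $\rho\in C_c^\infty(\R^n)$ there are $C$, $N$ with
$|\langle\rho u,f\rangle|\leq Ch^{-N}\|f\|_{C^N}$.
Equivalently, $\F(\rho u)$ is polynomially bounded in $\xi$ and $h^{-1}$.
If $A$ has a compactly supported symbol, $Au$ stands for $A\rho u$, where $\rho=1$ near
the projection of that support to $\R^n$.
The choice of $\rho$ has a negligible effect.

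We say that $u=w$ {\it microlocally} in an open set $U\subset T^*\R^n$ if
$Op_h(p)(u-w)\simeq0$ for all $p\in S_c(U)$.
A distribution belongs to a class microlocally near $\gamma$ if it equals a member of the
class microlocally in some neighborhood of $\gamma$.

\section{Semi-Classical Fourier Integral Distributions}

\subsection{Phase Functions and Lagrangian Submanifolds}\label{sphase}
Let $\varphi$ be a smooth real function of $y=(x,\theta)$ in an open set
$V\subset\R^n\times\R^m$, $m\geq0$, and put
\[
C_\varphi=\{y\in V:\varphi'_\theta(y)=0\},\qquad
j(y)=(x,\varphi'_x(y)),\qquad \Lambda_\varphi=j(C_\varphi).
\]
Note that $j$ is defined on all of $V$.
Throughout, $\varphi$ is {\it non-degenerate}, that is, the differentials
$d\varphi'_{\theta_1},\dots,d\varphi'_{\theta_m}$ are independent on $C_\varphi$.
In terms of the full Hessian this reads
\begin{equation}\label{nondeg}
\varphi''(y)(0,t)\neq0\qquad\text{for }y\in C_\varphi,\ t\in\R^m\setminus\{0\}.
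\end{equation}
As in \cite[Section 4.1]{A}, the phrase ``$\Lambda=\Lambda_\varphi$ near $\gamma$'' means
that $\Lambda_\varphi=\Lambda\cap U$ for an open set $U\ni\gamma$.
The geometry we need is well known, and we include its proof.

\begin{Lem}\label{geom}
Let $\Lambda\subset T^*\R^n$ be a Lagrangian submanifold and let $\gamma\in\Lambda$.
\begin{enumerate}[(a)]
\item For some $\lambda\in\R$, the image of $\Lambda$ under
$\kappa(x,\xi)=(x,\xi+\lambda x)$ is given near $\kappa(\gamma)$ by an equation
\begin{equation}\label{graph}
x=H'(\xi),\qquad H\in C_c^\infty(\R^n;\R).
\end{equation}
\item If $\Lambda$ itself is given by \eqref{graph} near $\gamma$,
$\Lambda_\varphi\subset\Lambda$, and $\gamma=j(y_0)$ with $y_0\in C_\varphi$, then
$\det\varphi''(y_0)\neq0$.
\end{enumerate}
\end{Lem}

\begin{pf}
Write $T_\gamma\Lambda=\{(Xs,Ys):s\in\R^n\}$ with real matrices $X$, $Y$.
Since $X^{T}Y$ is symmetric, $(Y+iX)^*(Y+iX)=X^TX+Y^TY>0$.
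So the polynomial $\det(Y+\lambda X)$ is non-zero at $\lambda=i$, and hence at some real
$\lambda$.
For this $\lambda$ the variables $\xi$ are local coordinates on $\kappa(\Lambda)$, and we
take for $H$ a local primitive of the closed form $x\cdot d\xi$.

For (b), suppose that $\varphi''(y_0)(s,t)=0$.
Then $d\varphi'_\theta(s,t)=0$, so $(s,t)$ is tangent to $C_\varphi$, and also
$d\varphi'_x(s,t)=0$.
Differentiating $x=H'(\varphi'_x)$ along $C_\varphi$ gives $s=0$, and then $t=0$ by
\eqref{nondeg}.
\end{pf}

\subsection{Oscillatory Integrals}\label{sosc}
For amplitudes with compact support in $V$ we set
\[
I(a,\varphi)(x)=\int e^{\frac ih\varphi(x,\theta)}a(x,\theta)\,d\theta,\qquad
J(a)=(2\pi h)^{-\frac m2}I(a,\varphi),
\]
with no integration if $m=0$.
In the next two proofs we may assume that $\varphi\in C_c^\infty(\R^{n+m})$, by cutting it
off outside a neighborhood of $\supp a$.
Both proofs use Kuranishi's device of writing a difference of phases by the mean value
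formula.
The first lemma is a weak form of the classical formula for the action of a
pseudodifferential operator on an oscillating function.

\begin{Lem}\label{act}
Let $a\in S_c(V)$.
\begin{enumerate}[(a)]
\item If $p(x,\xi)\in S$ vanishes for $\xi$ outside a fixed ball, then
\[
Op_h(p)J(a)\simeq J(b),\qquad b\in S_c(V),\qquad b-(p\circ j)a\in hS .
\]
If $p$ is constant in a fixed neighborhood of $j(\supp a)$, one can take
$b=(p\circ j)a$.
\item If $a=0$ on $C_\varphi$, then $J(a)=hJ(b)$ for some $b\in S_c(V)$.
\end{enumerate}
\end{Lem}

\begin{pf}
We have $Op_h(p)f(x)=\int k(x,t)f(x-ht)\,dt$, where
$k(x,t)=(2\pi)^{-n}\int e^{it\cdot\xi}p(x,\xi)\,d\xi$ and all its derivatives are
uniformly $\Oh(\langle t\rangle^{-\infty})$.
Hence $Op_h(p)(e^{\frac ih\varphi}a)=e^{\frac ih\varphi}b_h$, where
\[
b_s(x,\theta)=\int k(x,t)
\exp\Big(-it\cdot\int_0^1\varphi'_x(x-\tau st,\theta)\,d\tau\Big)a(x-st,\theta)\,dt .
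\]
Differentiation in $(x,\theta,s)$ costs only powers of $t$, so all derivatives of $b_s$
are uniformly bounded for $0\leq s\leq1$.
By Fourier inversion $b_0=(p\circ j)a$, and therefore $b_h-(p\circ j)a\in hS$.
Take $\rho\in C_c^\infty(V)$ equal to $1$ near $\supp a$ and supported close to it.
On the support of $1-\rho$ the integrand of $b_h$ vanishes unless $\theta$ is bounded and
$|ht|\geq c\langle x\rangle$.
So $(1-\rho)b_h$ is negligible and we can take $b=\rho b_h$.

Each differentiation in $s$ produces at least one factor of $t$.
For $l\geq1$, every term of $\partial_s^lb_s|_{s=0}$ therefore contains a factor
$((\partial_\xi^\alpha p)\circ j)\,\partial_x^\nu a$ with $\alpha\neq0$.
These factors vanish if $p$ is constant near $j(\supp a)$, and then $b\simeq b_0$ by
Taylor's formula.

For (b), the functions $\varphi'_{\theta_l}$ are part of a coordinate system near each
point of $C_\varphi$.
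Taylor's formula and a partition of unity give $a=\sum_la_l\varphi'_{\theta_l}$ with
$a_l\in S_c(V)$.
Integrating by parts, $J(a)=hJ(i\sum_l\partial_{\theta_l}a_l)$.
\end{pf}

The second lemma comes from the familiar method of squaring an oscillatory integral.
Part (b), which is the modulus of the leading term in the stationary phase formula, is a
by-product of the proof of (a).

\begin{Lem}\label{size}
\begin{enumerate}[(a)]
\item If $a\in S_c(V)$, then $\|J(a)\|_{L^2}=\Oh(1)$.
\item Let $y_0\in\R^d$ be a non-degenerate critical point of a smooth real function
$\Phi$.
If $\chi\in C_c^\infty(\R^d)$ is supported close enough to $y_0$ and $\chi(y_0)=1$, then
\[
\lim_{h\to0}\,(2\pi h)^{-d}\Big|\int e^{\frac ih\Phi}\chi\,dy\Big|^2
=|\det\Phi''(y_0)|^{-1}.
\]
\end{enumerate}
\end{Lem}

\begin{pf}
Part (a) is obvious if $m=0$.
Otherwise, amplitudes supported away from $C_\varphi$ contribute $\Oh(h^\infty)$ by (F3).
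By a partition of unity we may thus assume that $a$ is supported in a small ball centered
at a point $y_0\in C_\varphi$.
Writing the two integration variables in $|J(a)|^2$ as $\theta+ht$ and $\theta$, we get
\begin{gather*}
\|J(a)\|_{L^2}^2=(2\pi)^{-m}\int G_h(t)\,dt,\\
G_h(t)=\iint\exp\Big(it\cdot\int_0^1\varphi'_\theta(x,\theta+\tau ht)\,d\tau\Big)
a(x,\theta+ht)\overline{a(x,\theta)}\,dx\,d\theta .
\end{gather*}
On the support of the integrand, the $(x,\theta)$-gradient of the phase is an average of
the vectors $\varphi''(y)(0,t)$ with $y$ in the ball.
By \eqref{nondeg} its length is at least $c|t|$ if the ball is small.
Now (F3), with large parameter $|t|$, gives $|G_h(t)|\leq C\langle t\rangle^{-m-1}$
uniformly in $h$.
This proves (a).

For (b), run the same computation with no $x$ variables, and with $\Phi$, $\chi$, $d$ in
place of $\varphi$, $a$, $m$.
By dominated convergence the limit is
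\[
(2\pi)^{-d}\int\Big(\int e^{it\cdot\Phi'(y)}|\chi(y)|^2\,dy\Big)dt .
\]
The substitution $\eta=\Phi'(y)$ and Fourier inversion at $\eta=0$ give the stated value.
\end{pf}

\subsection{The Microlocal Characterization}\label{smain}
The following class was introduced in \cite[Definition 3]{A}, on the model of Melrose's
definition of Lagrangian distributions \cite[Definition 25.1.1]{H}.

\begin{Def}\label{dI}
Let $\Lambda\subset T^*\R^n$ be a Lagrangian submanifold and $r\in\R$.
A distribution $u\in\mathcal{D}'_h(\R^n)$ belongs to $I^r_h(\R^n,\Lambda)$ if
\begin{equation}\label{iter}
\|A_0A_1\cdots A_Nu\|_{L^2}=\Oh\big(h^{N-r-\frac n4}\big)
\end{equation}
whenever $N\geq0$, $A_0,\dots,A_N\in\Psi_c$, and $\sigma_0(A_l)|_\Lambda=0$ for $l<N$.
\end{Def}

Negligible operators do not affect \eqref{iter}, so it is the same to test with exactly
compactly supported symbols, as is done in \cite{A}.
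The next lemma is the step which our proof shares with those of
\cite[Section 25.1]{H} and \cite{A}.

\begin{Lem}\label{symb}
Let $\Lambda$ be given by \eqref{graph} in an open set $U$, and let $E=Op_h(\beta)$ with
$\beta\in C_c^\infty(U)$.
If $u\in I_h^{-n/4}(\R^n,\Lambda)$, then $v=e^{\frac ihH}\F(Eu)$ belongs to $S$.
\end{Lem}

\begin{pf}
Put $\ell_k=\partial_{\xi_k}H(\xi)-x_k$ and $L_k=Op_h(\ell_k)$.
Then $(hD_\xi)^\alpha v=e^{\frac ihH}\F(L^\alpha Eu)$.
Let $\tilde\beta\in C_c^\infty(U)$ equal $1$ near $\supp\beta$.
By (F1) we may replace each $L_k$ in $L^\alpha E$ by $Op_h(\tilde\beta\ell_k)$, whose
symbol vanishes on $\Lambda$.
So \eqref{iter} gives $\|L^\alpha Eu\|_{L^2}=\Oh(h^{|\alpha|})$, that is,
$\|D^\alpha v\|_{L^2}=\Oh(1)$ for every $\alpha$.
The Sobolev embedding finishes the proof.
\end{pf}

We can now prove \cite[Theorem 1]{A}.

\begin{Th}\label{main}
Let $\Lambda\subset T^*\R^n$ be a Lagrangian submanifold, $\gamma\in\Lambda$, and
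$r\in\R$.
Let $\varphi$ be any non-degenerate phase function in an open set $V\subset\R^{n+m}$,
$m\geq0$, with $\Lambda=\Lambda_\varphi$ near $\gamma$.
\begin{enumerate}[(a)]
\item For every $a\in S_{n+m}^{r+\frac m2+\frac n4}(1)$ with $\supp a\Subset V$ we have
$I(a,\varphi)\in I_h^r(\R^n,\Lambda)$.
\item Every $u$ which is in $I_h^r(\R^n,\Lambda)$ microlocally near $\gamma$ is equal to
$I(a,\varphi)$ microlocally near $\gamma$ for some such $a$.
\end{enumerate}
\end{Th}

\begin{pf}
Multiplying by a power of $h$, we may take $r=-\frac n4$.
The integrals in question are then the functions $J(a)$ with $a\in S_c(V)$.

(a) By Lemma \ref{act}(a), an operator $A\in\Psi_c$ sends $J(a)$ to
$J((\sigma_0(A)\circ j)a)+hJ(b)$, $b\in S_c(V)$, up to a negligible term.
If $\sigma_0(A)|_\Lambda=0$, the first amplitude vanishes on $C_\varphi$, so
$AJ(a)\simeq hJ(\tilde b)$ by Lemma \ref{act}(b).
Hence $A_0\cdots A_NJ(a)\simeq h^NJ(a_N)$ with $a_N\in S_c(V)$, and \eqref{iter} follows
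from Lemma \ref{size}(a).

(b) We may assume that $u\in I_h^{-n/4}(\R^n,\Lambda)$.
Take $\lambda$ and $\kappa$ from Lemma \ref{geom}(a), and let $M$ be multiplication by
$e^{i\lambda|x|^2/2h}$.
The identity $|x|^2-|x'|^2=(x-x')\cdot(x+x')$ shows that
$MOp_h^w(p)M^{-1}=Op_h^w(p\circ\kappa^{-1})$, and clearly
$MI(a,\varphi)=I(a,\varphi+\lambda|x|^2/2)$.
By (F2), neither the hypothesis nor the conclusion changes if $u,\varphi,\Lambda,\gamma$
are replaced by $Mu$, $\varphi+\lambda|x|^2/2$, $\kappa(\Lambda)$, $\kappa(\gamma)$.
So we may assume that $\Lambda$ is given by \eqref{graph} in a neighborhood $U$ of
$\gamma=(x_0,\xi_0)=j(y_0)$, where $y_0\in C_\varphi$.

Let $E=Op_h(\beta)$ with $\beta\in C_c^\infty(U)$ equal to $1$ near $\gamma$.
Let $u_0=J(\chi)$, where $\chi\in C_c^\infty(V)$ has small support and $\chi(y_0)=1$.
Then $u_0\in I_h^{-n/4}(\R^n,\Lambda)$ by part (a), and $Eu_0\simeq u_0$ by Lemma
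\ref{act}(a).
Lemma \ref{symb}, applied to $u$ and to $u_0$, shows that
\[
v=e^{\frac ihH}\F(Eu)\in S,\qquad v_0=e^{\frac ihH}\F u_0\in S .
\]
By Lemma \ref{geom}(b), $y_0$ is a non-degenerate critical point of
$\Phi=\varphi-x\cdot\xi_0$, so Lemma \ref{size}(b) gives
\[
|v_0(\xi_0)|^2=(2\pi h)^{-n-m}\Big|\int e^{\frac ih\Phi}\chi\,dy\Big|^2
\longrightarrow|\det\varphi''(y_0)|^{-1}>0 .
\]
As $\nabla v_0$ is uniformly bounded, $|v_0|\geq c>0$ on a fixed ball $W$ around $\xi_0$
for all small $h$.
We can therefore divide.
With $\psi\in C_c^\infty(W)$ equal to $1$ near $\xi_0$, set
\begin{equation}\label{quot}
q=\psi\,\frac{\F(Eu)}{\F u_0}=\psi\,\frac{v}{v_0}\in S_c(W).
\end{equation}
By construction we have the exact identity
\[
\psi(hD)Eu=q(hD)J(\chi).
\]
Its left side equals $u$ microlocally near $\gamma$, by (F1).
Its right side is $J(a)$ with $a\in S_c(V)$, up to a negligible term, by Lemma
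\ref{act}(a).
\end{pf}

\noindent
{\bf Remark 1.}
After the reduction to \eqref{graph}, the amplitude of $J(a)$ is given by \eqref{quot} and
\[
a=\rho\,e^{-\frac ih\varphi}\,q(hD_x)\big(e^{\frac ih\varphi}\chi\big),
\]
where $\rho\in C_c^\infty(V)$ equals $1$ near $\supp\chi$.
No expansion of $a$ in powers of $h$ can be asserted in general, since $I^r_h$ is
invariant under multiplication by $\sin(1/h)$.

\medskip
\noindent
{\bf Remark 2.}
Suppose only that $\Lambda_\varphi\cap U=\Lambda\cap U$, so that $\Lambda_\varphi$ may
leave $\Lambda$ outside $U$.
Restricting $\varphi$ to $j^{-1}(U)$ shows that (b) is still true.
Part (a) can then hold only microlocally, and it does hold near $\gamma$.
Indeed, if $\beta\in C_c^\infty(U)$ equals $1$ on an open set $U'\ni\gamma$, the last
assertion of Lemma \ref{act}(a) gives
\begin{equation}\label{local}
J(a)=J((\beta\circ j)a)\quad\text{microlocally in }U',
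\end{equation}
and the amplitude on the right is supported in $j^{-1}(U)$.

\medskip
\noindent
{\bf Remark 3.}
The proof in \cite{A} adapts that of \cite[Proposition 25.1.5]{H}, and is followed in turn
by Gomes and Wunsch \cite[Proposition 4.2]{GW}, who allow more general symbol classes.
It expands $\F I(a,\varphi)$ by stationary phase to all orders, uniformly in $\xi$ and
with all $\xi$-derivatives.
It then identifies the critical value with $-H$, inverts the leading term, corrects the
errors inductively, and sums the corrections asymptotically.
Changes of phase function are treated by stationary phase also in \cite[Chapter 11]{GS}
and \cite[Proposition 3.3]{DG}, and by the theorem on equivalence of phase functions in
\cite{H1}.
None of these steps occurs above.
The symbol estimates for $v_0$ come from the same lemma as those for $v$, and the only
other information needed is a lower bound for one integral at one point.

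Besides Lemma \ref{symb}, we have kept from \cite{A} the use of a quadratic exponential to
reach \eqref{graph}.
That an elliptic Lagrangian distribution generates all others over the pseudodifferential
operators is a familiar consequence of the symbol calculus.
Our contribution is to prove this first, by the division \eqref{quot}, and to deduce the
theorem from it.

\subsection{Egorov's Theorem for Unequal Dimensions}\label{segorov}
Theorem \ref{main} and Lemma \ref{act} also yield \cite[Lemma 7]{A}.
The recursion below is the one used there, with Lemma \ref{act} replacing the stationary
phase computations.
The result is local, so we state it in coordinates $x\in\R^{n_1}$, $z\in\R^{n_2}$ on the
two manifolds, with $n=n_1+n_2$.
We call $K\in I^r_h(\R^n,\Lambda)$ {\it elliptic} at $\gamma$ if
$K=h^{-r-\frac n4}J(f)$ microlocally near $\gamma$, as in Theorem \ref{main}, where $j$
embeds $C_\varphi$ and $|f|\geq c>0$ at the point of $C_\varphi$ over $\gamma$.

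\begin{Cor}
Let $\Lambda\subset T^*\R^{n_1}\times T^*\R^{n_2}=T^*\R^n$ be a Lagrangian submanifold on
which the projection $\pi_2$ to the second factor is an immersion.
Let the kernel of $F$ belong to $I_h^r(\R^n,\Lambda)$ and be elliptic at
$\gamma=(x_0,\xi_0;z_0,\zeta_0)$.
For each $A\in\Psi_c$ on $\R^{n_1}$ there is a pseudodifferential operator $B$ on
$\R^{n_2}$, with symbol in $S$ supported in a prescribed neighborhood of
$(z_0,-\zeta_0)$, such that the kernels of $AF$ and $FB$ agree microlocally near $\gamma$
and
\[
\sigma_0(B)(z,-\zeta)=\sigma_0(A)(x,\xi)\qquad
\text{for }(x,\xi;z,\zeta)\in\Lambda\text{ near }\gamma .
\]
\end{Cor}

\begin{pf}
We may take the kernel of $F$ to be $J(f)$.
Lemma \ref{act}(a) applies to operators acting in $x$ alone or in $z$ alone, the other
variable being a parameter in its proof.
Choose $U\ni\gamma$ so small that, on $C_\varphi\cap j^{-1}(U)$, the map $\pi_2\circ j$ is
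an embedding and $|f|\geq c/2$.
Fix $\beta$ and $U'$ as in \eqref{local}.

Given $g\in S_c(V)$, a fixed linear extension operator provides $b(z,\zeta)\in S$,
supported in a fixed small neighborhood of $(z_0,\zeta_0)$, with
$b\circ\pi_2\circ j=g/f$ on $C_\varphi\cap j^{-1}(\supp\beta)$.
Then $(\beta\circ j)\big(g-(b\circ\pi_2\circ j)f\big)$ vanishes on $C_\varphi$.
By \eqref{local} and Lemma \ref{act} there is $\tilde g\in S_c(V)$ with
\[
J(g)=Op_h(b)J(f)+hJ(\tilde g)\quad\text{microlocally in }U'.
\]
Start from $AJ(f)\simeq J(g_0)$, put $g_{k+1}=\tilde g_k$, and let $b_k$ be the symbol
attached to $g_k$.
If $b\sim\sum h^kb_k$, then $AJ(f)=Op_h(b)J(f)$ microlocally in $U'$.
These are the kernels of $AF$ and $FB$, where $B$ is the transpose of $Op_h(b)$.
Up to a negligible term, which we discard, the symbol of $B$ is supported near
$(z_0,-\zeta_0)$, and it equals $b_0(z,-\zeta)$ modulo $hS$.
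Since $g_0=\sigma_0(A)(x,\varphi'_x)f$ modulo $hS$, the relation between the principal
symbols follows.
\end{pf}

\noindent
{\bf Remark 4.}
If $f$ has an expansion in powers of $h$, so does the symbol of $B$, by Taylor's formula
in $s$ in the proof of Lemma \ref{act}.
The reflection $\zeta\mapsto-\zeta$ is implicit in the statement in \cite{A}.
The factors $i^{n_1}$ and $i^{n_2}$ in the symbol relation there should be omitted, as one
sees by taking $A$ microlocally equal to the identity near $(x_0,\xi_0)$.

\begin{thebibliography}{99}
\bibitem{A}
I. Alexandrova, Semi-classical wavefront set and Fourier integral operators,
Canad. J. Math. 60 (2008), 241--263.
Statements are numbered as in the version of July 26, 2004, arXiv:math/0407460.
\bibitem{DS}
M. Dimassi and J. Sj\"{o}strand, Spectral Asymptotics in the Semi-Classical Limit,
London Math. Soc. Lecture Note Ser. 268, Cambridge University Press, 1999.
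\bibitem{DG}
S. Dyatlov and C. Guillarmou, Microlocal limits of plane waves and Eisenstein functions,
arXiv:1204.1305.
\bibitem{GW}
S. Gomes and J. Wunsch, Caustics of weakly Lagrangian distributions, arXiv:2001.10647.
\bibitem{GS}
A. Grigis and J. Sj\"{o}strand, Microlocal Analysis for Differential Operators,
London Math. Soc. Lecture Note Ser. 196, Cambridge University Press, 1994.
\bibitem{H1}
L. H\"{o}rmander, Fourier integral operators I, Acta Math. 127 (1971), 79--183.
\bibitem{H}
L. H\"{o}rmander, The Analysis of Linear Partial Differential Operators, vols. I and IV,
Springer, 1983 and 1985.
\end{thebibliography}
\end{document}
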